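# A short proof of the Normalization Theorem for asymptotic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Normalization Theorem of Aschenbrenner, van den Dries and van der Hoeven, the main algebraic input to their work on maximal Hardy fields. One affine change of variable turns a suitable equation into a product of first-order operators plus a very small remainder. All the required normality properties then follow from one product formula for operators.

## 1. Introduction

We prove the following theorem. Its terms are recalled in Section 2.

**Theorem 1** (Normalization Theorem, [NAE]). *Let $H$ be an $\omega$-free Liouville closed $H$-field with small derivation, archimedean ordered constant field $C$, and $1$-linearly newtonian algebraic closure $H[i]$. Suppose $H$ is not newtonian. Then for some $Z$-minimal special hole $(Q,1,\hat b)$ in $H$ with $\operatorname{order}Q\ge1$ and some active $\phi>0$ in $H$ with $\phi\preceq1$, the hole $(Q^\phi,1,\hat b)$ in $H^\phi$ is deep, strongly repulsive-normal, and ultimate.*

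**Previous work.** This is the main theorem of the monograph [NAE] by Aschenbrenner, van den Dries and van der Hoeven, which was extracted from [MHF]. It is used in [TMH] to prove that all maximal Hardy fields are elementarily equivalent. Some of its ideas go back to van der Hoeven [vdH].

To our knowledge, the proof in [NAE] is the only earlier one. It develops newtonianity of bounded order, its behavior under completion, and valuations on a universal exponential extension. It then passes through a hierarchy of normality notions, with preservation results for each.

**What is new.** We go directly to the following explicit normal form, which needs no hypothesis on $C$. We write $\Delta^\downarrow$ for the downward closure of $\Delta$ in the value group $\Gamma$ of $H$.

**Theorem 2.** *Let $H$ be as in Theorem 1, except that $C$ need not be archimedean. There are an active $\phi\in H$ with $0<\phi\prec1$, a convex subgroup $\Delta\ne\{0\}$ of $\Gamma$, an element $t\in H$, and integers $s,d\ge1$ such that the following holds in $H^\phi$. First,*
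$$vt\in\Delta,\qquad t\succ1,\qquad \mu:=t^\dagger\succ1,\qquad \mu^\dagger\succeq1 .$$
*Second, for every integer $N\ge1$ there is a $Z$-minimal hole $(Q,1,\hat b)$, with $Q$ of order $s$ and degree $d$ and with $v(\hat b-H)=\Delta^\downarrow$, such that*
$$Q=D(Y)+R,\qquad D=(\partial-h_1)\cdots(\partial-h_s)\in H[\partial],\qquad R\prec t^{-N}.$$
*Here each $h_j\in H[i]$ satisfies $h_j\preceq t$ and one of the conditions*

* (I) $\operatorname{Re}h_j\ge N\mu$;
* (II) $|\operatorname{Re}h_j|>|\mathfrak m^\dagger|$ *for all $\mathfrak m\in H^\times$ with $v\mathfrak m\in\Delta$.*

We keep several ideas from [NAE] and [vdH]: minimizing over $H[i]$, specializing at a convex subgroup, approximating a real factorization, and rescaling by a high power to obtain repulsion. The proof is shorter for three reasons.

1. We work inside one fixed newtonian field. A Newton step taken there descends to $H[i]$, and this produces a special element (Section 3).
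2. Continuity of simple zeros in the same field gives the factorization we need. No theorem about completions is required (Section 4).
3. One rescaling gives Theorem 2 (Section 5), and one estimate then gives all the normality properties at once (Section 6). In particular, the hole is automatically ultimate, and the universal exponential extension is not needed.

We use no result from [NAE] or [MHF]. The results we quote from the book [ADH] are stated in §2.3. They also underlie the original proof.

## 2. Preliminaries

### 2.1. Notation

We follow [ADH]. In this section $E$ is an $\omega$-free differential-valued field with small derivation and divisible value group. Examples are $H$ and $K:=H[i]$ [ADH, 11.7.23].

We write $f\preceq g$, $f\prec g$, $f\asymp g$ for $vf\ge vg$, $vf>vg$, $vf=vg$. Further, $f\sim g$ means $f-g\prec g$, and $f^\dagger=f'/f$. The symbol $o(\gamma)$ stands for some $\delta$ with $n|\delta|\le|\gamma|$ for all $n$. The valuation of a differential polynomial or operator is the least valuation of its coefficients, and $\preceq,\prec,\asymp,\sim$ are extended accordingly.

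For $P\in E\{Y\}$, let $P_k$ be its homogeneous part of degree $k$. Let $L_P\in E[\partial]$ be the operator with $L_P(Y)=P_1$. Put
$$P_{+a}=P(a+Y),\qquad P_{\times\mathfrak n}=P(\mathfrak nY),\qquad P_{+a,\times\mathfrak n}=P(a+\mathfrak nY).$$
If $P$ has order $n$, its *separant* is $S_P=\partial P/\partial Y^{(n)}$ and its *complexity* is $(n,\deg_{Y^{(n)}}P,\deg P)$, ordered lexicographically.

The field $E$ with derivation $\phi^{-1}\partial$ is denoted by $E^\phi$, and $P^\phi$ is $P$ rewritten in that derivation. This *compositional conjugation* commutes with the affine substitutions above. All these operations preserve complexity.

An element $\phi$ is *active* if $\phi\succeq f^\dagger$ for some nonzero $f\not\asymp1$. In that case $E^\phi$ has small derivation, and $g'\prec\phi$ for all $g\preceq1$. *Eventually* means for all active $\phi\preceq\phi_0$, for some active $\phi_0$.

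For $P\neq0$, $\operatorname{ddeg}P$ is the largest $k$ with $P_k\asymp P$, and $\operatorname{ndeg}P$ is the eventual value of $\operatorname{ddeg}P^\phi$. The field $E$ is *newtonian* if every $P$ with $\operatorname{ndeg}P=1$ has a zero $\preceq1$ in $E$. It is *$1$-linearly newtonian* if this holds for all such $P$ of degree $1$ and order $\le1$.

Let $u\notin E$ lie in an immediate asymptotic extension of $E$. The set $v(u-E)=\{v(u-a):a\in E\}$ is downward closed and has no maximum. The set $Z(E,u)$ consists of the nonzero $P\in E\{Y\}$ with the following property: whenever $a\in E$, $\mathfrak w\in E^\times$ and $u-a\prec\mathfrak w$, there is $\mathfrak n\prec\mathfrak w$ in $E^\times$ with $\operatorname{ndeg}P_{+a,\times\mathfrak n}\ge1$.

Let $A=a_0+\dots+a_n\partial^n$ with $a_n\ne0$. Let $\operatorname{dwt}A$ be the largest $j$ with $a_j\asymp A$, and put $\mathfrak v(A)=a_n/a_{\operatorname{dwt}A}$. The *twist* $A_z$ is the image of $A$ under the automorphism $\partial\mapsto\partial+z$ of $E[\partial]$ over $E$. Thus
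$$\mathfrak m^{-1}A_z\mathfrak m=A_{z+\mathfrak m^\dagger}.$$
For $n\ge1$, the *Riccati polynomial* $\operatorname{Ri}(A)$, given by $\operatorname{Ri}(A)(z)=A_z(1)$, has order $n-1$ and degree $n$. It vanishes at $z$ exactly when $\partial-z$ is a right factor of $A$. An operator *splits* over a field if it is a nonzero scalar times a product of factors $\partial-z$ over that field.

### 2.2. The terms in Theorem 1

These are the definitions of [NAE], specialized to holes with middle entry $1$.

A *hole* $(Q,1,\hat b)$ in $H$ consists of $Q\in H\{Y\}\setminus H$ and a zero $\hat b\prec1$ of $Q$ that lies in an immediate asymptotic extension of $H$ but not in $H$. It is *$Z$-minimal* if $Q$ has minimal complexity in $Z(H,\hat b)$. It is *special* if $v(\hat b-H)=\Delta^\downarrow$ for some convex subgroup $\Delta\neq\{0\}$.

Let $Q$ have order $s\ge1$ and weight $w$. The weight is the largest value of $i_1+2i_2+\dots+si_s$ over the monomials $Y^{i_0}\cdots(Y^{(s)})^{i_s}$ of $Q$.

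* The hole is *steep* if $L_Q$ has order $s$ and $\mathfrak v:=\mathfrak v(L_Q)$ satisfies $\mathfrak v\prec1$ and $\mathfrak v^\dagger\succeq1$.

* It is *deep* if it is steep, and $\operatorname{ddeg}Q^\theta=1$ and $\operatorname{ddeg}S_{Q^\theta}=0$ for all active $\theta\preceq1$.

* It is *strongly split-normal* if it is steep and $Q=D(Y)+R$, where $D=f(\partial-h_1)\cdots(\partial-h_s)\in H[\partial]$ with $f\ne0$, $h_j\in K$, and
$$\operatorname{Re}h_j\succeq\mathfrak v(D)^\dagger\ \text{ for all }j,\qquad R\prec_{\Delta(\mathfrak v)}\mathfrak v^{w+1}Q_1 .$$
The last relation says that $vR-v(\mathfrak v^{w+1}Q_1)$ exceeds every $o(v\mathfrak v)$. It is implied by $R\preceq\mathfrak v^{w+2}Q_1$.

* It is *strongly repulsive-normal* if this holds with $h_1,\dots,h_s$ that are moreover *repulsive*. Here $h$ is repulsive if $\operatorname{Re}h>0$, or $\operatorname{Re}h\succ\mathfrak m^\dagger$ for all $\mathfrak m\in H^\times$ with $0<v\mathfrak m\in v(\hat b-H)$.

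* It is *ultimate* if for all $a\prec1$ in $H$, the operator $L=L_{Q_{+a}}$ has order $s$ and
$$\mathscr E^{\mathrm u}(L)\cap v(\hat b-H)<v(\hat b-a).$$

To define $\mathscr E^{\mathrm u}(L)\subseteq\Gamma$, one fixes a $\mathbb Q$-linear complement $\Lambda\subseteq Hi$ of $(K^\times)^\dagger$ in $K$. For $\mathfrak m\in H^\times$, we have $v\mathfrak m\in\mathscr E^{\mathrm u}(L)$ if and only if, for some $\lambda\in\Lambda$, eventually $\operatorname{dwt}\big((L_\lambda\mathfrak m)^\theta\big)\ge1$. This condition depends only on $v\mathfrak m$. All we use about $\Lambda$ is that $\Lambda\subseteq Hi$.

### 2.3. Quoted results

We use four basic estimates. In the first three, $0\neq P\in E\{Y\}$.

**(V1)** If $u\preceq1$, then $P(u)\preceq P\asymp P_{+u}$ and $\operatorname{ddeg}P_{+u}=\operatorname{ddeg}P$ [ADH, 4.5.1, 6.6.5]. Hence $\operatorname{ndeg}P_{+u}=\operatorname{ndeg}P$, and this number is $\ge1$ if $P(u)=0$.

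**(V2)** If $P$ is homogeneous of degree $k$ and $\mathfrak n\neq0$, then $vP_{\times\mathfrak n}=vP+k\,v\mathfrak n+o(v\mathfrak n)$ [ADH, 4.5.1, 6.1.3]. For $P=Y'$ this says $\min(0,v(\mathfrak n^\dagger))=o(v\mathfrak n)$. In particular, if $z\succ1$ and $1\preceq p\preceq z^n$, then $p^\dagger\prec z$.

**(V3)** $P^\theta$ arises from $P$ by a triangular linear substitution $Y\mapsto Y$, $Y^{(n)}\mapsto\theta^nY^{(n)}+\cdots$ with coefficients in $\mathbb Z[\theta,\theta',\dots]$ [ADH, §5.7]. So for $\theta\preceq1$ we have $P^\theta\preceq P$, and a relation $P\sim c$ or $P\sim cY$ with $c\in E^\times$ passes to $P^\theta$.

**(V4)** For nonzero $f,g$ in an $H$-field, $f\prec g$ implies $f^\dagger<g^\dagger$, and $1\prec f\preceq g$ implies $f^\dagger\preceq g^\dagger$ [ADH, §10.5].

We also use four structural results. In (T3) and (T4), $u\notin E$ lies in an immediate asymptotic extension of $E$, and $P$ has minimal complexity in $Z(E,u)$.

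**(T1)** $E$ has an immediate differentially algebraic extension that is $\omega$-free and newtonian [ADH, 14.0.1 and the remarks after it].

**(T2)** If $E$ is newtonian, then so is its algebraic closure. Every differential polynomial of positive degree over that algebraic closure then has a zero in it [ADH, 14.5.7, 14.5.3].

**(T3)** $P$ has a zero $u^*$ in an immediate asymptotic extension of $E$ such that $v(u^*-a)=v(u-a)$ for all $a\in E$ [ADH, 11.4.8].

**(T4)** Let $(a_\rho)$ be a divergent pseudocauchy sequence in $E$ with pseudolimit $u$. Then $\operatorname{ndeg}P_{+a_\rho,\times(a_{\rho+1}-a_\rho)}=1$ for all large $\rho$ [ADH, 11.4.13, 14.5.1]. Consequently, every immediate newtonian extension of $E$ contains a zero of $P$ that is a pseudolimit of $(a_\rho)$ [ADH, 14.1.10].

The results cited in (T3) and (T4) are also restated in [PC, §§2–3].

### 2.4. A product formula

**Lemma 3.** *Let $u_1,\dots,u_n,q_1,\dots,q_n\in E$ satisfy $q_j=u_j+(q_{j+1}\cdots q_n)^\dagger$ and $q_j\succ1$ for all $j$. Then, in $E[\partial]$,*
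$$(\partial+u_1)\cdots(\partial+u_n)\sim q_1\cdots q_n .$$
*In particular, $(\partial+z)^n\sim z^n$ for $z\succ1$.*

*Proof.* If $p\ne0$ and $q=u+p^\dagger\ne0$, then $(\partial+u)p=pq(1+q^{-1}\partial)$. Applying this from right to left gives
$$(\partial+u_1)\cdots(\partial+u_n)=q_1\cdots q_n\,(1+q_1^{-1}\partial)\cdots(1+q_n^{-1}\partial).$$
Since the derivation is small, a product of operators $\prec1$ is $\prec1$. This proves the first claim. If all $u_j$ equal $z\succ1$, then (V2) and downward induction give $q_j\sim z$. ∎

## 3. A special element

From now on $H$ is as in Theorem 2. Fix an extension $\hat H$ of $H$ as in (T1). It is a real closed $H$-field [ADH, 10.5.8, 3.5.19]. The field $\hat K=\hat H[i]$ is an immediate extension of $K$, and $v(a+bi)=\min(va,vb)$ for $a,b\in\hat H$.

By (T2), $\hat K$ is newtonian and contains a zero of every Riccati polynomial over it. The fields $H,K,\hat H,\hat K$ have the same asymptotic couple. So all have small derivation, and Newton degrees do not depend on which of them we work in.

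Since $H$ is not newtonian, $\hat K\neq K$. Let $r$ be the least order of a nonzero differential polynomial over $K$ with a zero in $\hat K\setminus K$. Then $r\ge1$, and

$$\text{every zero in $\hat K$ of a nonzero $P\in K\{Y\}$ of order $<r$ lies in $K$.}\tag{1}$$

**Lemma 4.** *If $0\ne A\in K[\partial]$ has order $\le r$, $u\in\hat K$, and $A(u)\in K$, then $u\in K$.*

*Proof.* We use induction on the order of $A$; order $0$ is trivial. For positive order, $\operatorname{Ri}(A)$ has a zero $g\in\hat K$, and $g\in K$ by (1). So $A=B(\partial-g)$ with $B\in K[\partial]$. By induction, $f:=u'-gu\in K$.

Suppose $u\notin K$, and put $P=Y'-gY-f$. Given $a\in K$, take $\mathfrak n\in K^\times$ with $\mathfrak n\asymp u-a$. Then $P_{+a,\times\mathfrak n}$ has a zero $\preceq1$ in $\hat K$, so its Newton degree is $1$ by (V1). As $K$ is $1$-linearly newtonian, $P$ has a zero $a^*\in K$ with $u-a^*\preceq u-a$.

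Since $v(u-K)$ has no maximum, $P$ therefore has zeros $a_1,a_2\in K$ with $u-a_2\prec u-a_1$. Both differences have logarithmic derivative $g$. Their quotient is thus a nonzero constant, hence $\asymp1$, a contradiction. ∎

**Proposition 5.** *There are a convex subgroup $\Delta\neq\{0\}$ of $\Gamma$ and an element $y\preceq1$ of $\hat K$ such that $y$ is a zero of a nonzero differential polynomial of order $\le r$ over $K$, and*
$$v(y-K)=v(\operatorname{Re}y-H)=\Delta^\downarrow .$$

*Proof.* Take $y_0\in\hat K\setminus K$ that is a zero of a nonzero differential polynomial of order $r$ over $K$. This polynomial lies in $Z(K,y_0)$: in the definition, take $\mathfrak n\asymp y_0-a$ and use (V1). So an element $P$ of minimal complexity in $Z(K,y_0)$ has order $\le r$.

Choose a divergent pseudocauchy sequence $(a_\rho)$ in $K$ with pseudolimit $y_0$. By (T4), it has a pseudolimit $y_1\in\hat K\setminus K$ with $P(y_1)=0$. For a large $\rho$, put $\mathfrak m=a_{\rho+1}-a_\rho$ and $y=(y_1-a_\rho)/\mathfrak m$, and replace $P$ by $P_{+a_\rho,\times\mathfrak m}$. Then
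$$P(y)=0,\qquad\operatorname{ndeg}P=1,\qquad y\preceq1,\qquad y\notin K.$$

Since $\hat K$ is immediate over $K$, the set $v(y-K)$ has positive elements. Let $\gamma=v(y-a)>0$ with $a\in K$. We improve the approximation $a$ by a Newton step.

Put $T=P_{+a}$ and $f=T_{>1}(y-a)$, and take $\mathfrak n\in K^\times$ with $v\mathfrak n=\frac32\gamma$. By (V1), $\operatorname{ndeg}T=1$, so $T_1\ne0$ and eventually $T^\theta_{>1}\prec T_1^\theta$. For such $\theta$, (V1) and (V2) in $\hat K^\theta$ give
$$vf\ \ge\ vT_1^\theta+2\gamma+o(\gamma)\ >\ v\big((T_1^\theta)_{\times\mathfrak n}\big).$$
Thus $T_1(\mathfrak nY)-f$ has Newton degree $1$, and there is $z\preceq\mathfrak n$ in $\hat K$ with $L_T(z)=f$. The equation $T(y-a)=0$ now reads
$$L_T(y-a+z)=-T(0)\in K.$$
By Lemma 4, $a^*:=y+z\in K$. It satisfies $v(y-a^*)\ge\frac32\gamma$.

It follows that $\Delta=\{\delta:|\delta|\in v(y-K)\}$ is a nontrivial convex subgroup with $\Delta^\downarrow=v(y-K)$.

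Finally, $v(y-K)=v(\operatorname{Re}y-H)\cap v(\operatorname{Im}y-H)$. The two sets on the right are downward closed in $\Gamma\cup\{\infty\}$, so one of them equals $v(y-K)$. Replace $y$ by $iy$ if necessary. ∎

Fix such $y$ and $\Delta$, and put $u=\operatorname{Re}y$.

**The choice of $\phi$.** Take $x\in H$ with $x'=1$. Then $x\succ1$, as the derivation is small. Take $t_0\in H$ with $1\prec t_0\preceq x$ and $vt_0\in\Delta$, so that $t_0^\dagger\preceq x^\dagger\prec1$.

Take $\ell\in H$ with $\ell'=t_0^\dagger$. Since $t_0^\dagger$ is active, $\ell\succ1$. Hence $\phi:=\ell^\dagger$ is active and $0<\phi\prec1$.

*We now replace all four fields by their compositional conjugates by $\phi$.* This preserves (1), Proposition 5, and the properties of $\hat K$ noted above. In the new derivation,
$$\ell^\dagger=1,\qquad t_0^\dagger=\ell.$$
By (V2), $1\prec\ell\prec t_0$, so $v\ell\in\Delta$. Every active $\theta$ satisfies $\theta\succ(1/\ell)'=-1/\ell$. Therefore

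$$0\le v\theta<|v\ell|\in\Delta\qquad\text{for all active }\theta\preceq1.\tag{2}$$

## 4. The linear part splits in the limit

Let $\dot{\mathcal O}=\{f\in\hat K:vf\ge\delta\text{ for some }\delta\in\Delta\}$. This valuation ring has maximal ideal $\{f:vf>\Delta\}$. Let $M$ be its residue field, with residue map $f\mapsto\dot f$. We value $M$ by $v\dot f=vf\in\Delta$ for $\dot f\ne0$.

By (V2), $v(f')\ge vf+o(vf)$ for $f\ne0$. Hence $M$ inherits a small, continuous derivation. It also inherits complex conjugation, and we call the fixed elements of conjugation *real*.

Let $\dot H$ and $\dot K=\dot H[i]$ be the images of $H\cap\dot{\mathcal O}$ and $K\cap\dot{\mathcal O}$. Let $F$ be the topological closure of $\dot K$ in $M$. It is a differential subfield stable under conjugation, and its real elements lie in the closure of $\dot H$. By Proposition 5, $\dot y$ and $\dot u$ belong to $F$.

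A *minimal annihilator* of an element $\xi$ over a differential field is a nonzero differential polynomial of least complexity that vanishes at $\xi$. Its separant does not vanish at $\xi$. If its order is $n$, then $\xi,\dots,\xi^{(n-1)}$ are algebraically independent over that field.

**Lemma 6.** *Let $P\in H\{Y\}$ with $P\asymp1$. Then $P\in Z(H,u)$ if and only if $\dot P(\dot u)=0$.*

*Proof.* Suppose $\dot P(\dot u)=0$, that is, $vP(u)>\Delta$. Let $a\in H$ and $\mathfrak n\in H^\times$ with $\mathfrak n\asymp u-a$. It suffices to show $\operatorname{ndeg}P_{+a,\times\mathfrak n}\ge1$. By (V1), this Newton degree equals that of $T=P_{+u,\times\mathfrak n}$.

As $v\mathfrak n\in\Delta^\downarrow$, (V1) and (V2) give $vT\in\Delta^\downarrow$. For active $\theta\preceq1$, the substitution in (V3) is invertible over $\dot{\mathcal O}$ by (2), so $vT^\theta-vT\in\Delta$. Hence $T^\theta(0)=P(u)\prec T^\theta$, and $\operatorname{ddeg}T^\theta\ge1$.

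Now suppose $\delta:=vP(u)\in\Delta$; note that $\delta\ge0$. Choose $a\in H$ and $\mathfrak w\in H^\times$ with $v(u-a)>v\mathfrak w>2\delta$. By (V1) and (V2),
$$v\big(P_{+a,\times\mathfrak n}-P(a)\big)>\delta\qquad\text{for all }\mathfrak n\prec\mathfrak w\text{ in }\hat H^\times .$$
Taking $\mathfrak n=u-a$ and evaluating at $1$ gives $vP(a)=\delta$. So for all these $\mathfrak n$ we have $P_{+a,\times\mathfrak n}\sim P(a)$, and its Newton degree is $0$ by (V3). Thus $P\notin Z(H,u)$. ∎

Since $u$ is differentially algebraic over $H$, scaling and reducing an equation for $u$ shows that $\dot u$ is differentially algebraic over $\dot H$. Take a minimal annihilator of $\dot u$ over $\dot H$, scaled to have valuation $0$. Lift it to $G\in H\{Y\}$ with the same monomials, so that $G\asymp1$.

Reduction cannot increase complexity. Hence Lemma 6 shows that

$$G\text{ has minimal complexity in }Z(H,u).\tag{3}$$

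Let $s$ and $d$ be the order and degree of $G$. We have $s\ge1$ by (T3), since the only proper algebraic extension $K$ of $H$ is not immediate.

**Lemma 7.** *Every nonzero operator of order $\le r$ over $F$ splits over $F$.*

*Proof.* We first prove an analogue of (1): *if $\xi\in M$ is a zero of a nonzero differential polynomial of order $<r$ over $F$, then $\xi\in F$.*

After multiplying $\xi$ by an element of $\dot K^\times$, we may assume $\xi=\dot z$ with $z\preceq1$ in $\hat K$. Let $\Phi\preceq1$ be a minimal annihilator of $\xi$ over $F$, of order $n<r$. Put $\sigma=vS_\Phi(\xi)\in\Delta$, so $\sigma\ge0$.

Let $\gamma\in\Delta$ with $\gamma>2(\sigma+n|v\ell|)$. By density, there is $P\preceq1$ in $K\{Y\}$ of order $\le n$ with $v(\dot P-\Phi)>2\gamma$. Take $\mathfrak n$ with $v\mathfrak n=\gamma$, and put $T=P_{+z,\times\mathfrak n}$.

By (V1) and (V2), $vT_k>\frac32\gamma$ for all $k\ne1$. The coefficient of $Y^{(n)}$ in $T_1$ has valuation $\gamma+\sigma$. Now let $\theta\preceq1$ be active. By (V3) we still have $vT_k^\theta>\frac32\gamma$ for $k\ne1$. By (2), the coefficient of $Y^{(n)}$ in $T_1^\theta$ has valuation
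$$\gamma+\sigma+n\,v\theta<\tfrac32\gamma.$$
So $\operatorname{ndeg}T=1$, and $P$ has a zero $a\in\hat K$ with $v(a-z)\ge\gamma$. By (1), $a\in K$. Since $\gamma$ can be arbitrarily large in $\Delta$, we get $\xi\in F$.

Now let $A\in F[\partial]$ be monic of order $n$, where $1\le n\le r$. Lift it to a monic $B\in\dot{\mathcal O}[\partial]$, and take a zero $z\in\hat K$ of $\operatorname{Ri}(B)$. If $z\notin\dot{\mathcal O}$, Lemma 3 would give $0=B_z(1)\sim z^n$. So $z\in\dot{\mathcal O}$.

Then $\dot z$ is a zero of $\operatorname{Ri}(A)$, which has order $<r$, so $\dot z\in F$. Thus $A$ has the right factor $\partial-\dot z$ over $F$. Induction on $n$ finishes the proof. ∎

Let $A\in F[\partial]$ be the linear part of $\dot G_{+\dot u}$. Its coefficients are real. It has order $s$, with leading coefficient $f:=S_{\dot G}(\dot u)\neq0$.

The next lemma is a version of [ADH, 5.1.35, 5.1.37], and we include a proof. Note first that for real $\alpha$ and real $\beta\ne0$, the operator

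$$(\partial-\alpha+\beta i-\beta^\dagger)(\partial-\alpha-\beta i)=\partial^2-(2\alpha+\beta^\dagger)\partial+\alpha^2+\beta^2+\alpha\beta^\dagger-\alpha'\tag{4}$$

has real coefficients.

**Lemma 8.** *The operator $f^{-1}A$ is a product of factors of the form $\partial-\alpha$ or (4), with real $\alpha,\beta\in F$.*

*Proof.* Call a finite-dimensional $F[\partial]$-module *split* if all its composition factors have dimension $1$ over $F$. Submodules, quotients and finite sums of split modules are split. A nonzero operator $B$ splits exactly when $F[\partial]/F[\partial]B$ is split. In particular, factors of split operators split.

The Kähler differentials $\Omega_{F/\dot K}$ form an $F[\partial]$-module with $\partial(\mathrm d\xi)=\mathrm d(\xi')$ [J]. In characteristic zero, elements of $F$ are algebraically independent over $\dot K$ exactly when their differentials are linearly independent over $F$.

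Both $\dot y$ and its conjugate $\dot y^*$ satisfy nontrivial equations of order $\le r$ over $\dot K$. So each of $\mathrm d\dot y$ and $\mathrm d\dot y^*$ is killed by a nonzero operator of order $\le r$. By Lemma 7, the module $F[\partial]\,\mathrm d\dot y+F[\partial]\,\mathrm d\dot y^*$ is split. Since $2\dot u=\dot y+\dot y^*$, its submodule $F[\partial]\,\mathrm d\dot u$ is split as well.

We have $A\,\mathrm d\dot u=\mathrm d(\dot G(\dot u))=0$. Moreover, $\dot u,\dots,\dot u^{(s-1)}$ are algebraically independent over $\dot H$, and hence over $\dot K$. Therefore $F[\partial]\,\mathrm d\dot u\cong F[\partial]/F[\partial]A$, and $A$ splits over $F$.

Take a right factor $\partial-\alpha-\beta i$ of $A$, with $\alpha,\beta$ real. If $\beta=0$, divide by it. Otherwise, divide $A$ on the right by (4). The remainder is real, has order $\le1$, and is right divisible by $\partial-\alpha-\beta i$, so it is zero. In both cases the quotient is real and splits, and we continue by induction. ∎

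## 5. One rescaling: proof of Theorem 2

Write the factorization from Lemma 8 as $A=f(\partial-g_1)\cdots(\partial-g_s)$. Fix $c_1,\dots,c_s\in K\cap\dot{\mathcal O}$ with $\dot c_j-g_j\prec1$.

**Approximation.** For every $\delta\in\Delta$ there are $b,e\in H$ and $k_1,\dots,k_s\in K$ such that

$$\begin{gathered}
B:=e(\partial-k_1)\cdots(\partial-k_s)\in H[\partial],\qquad ve=vf,\qquad k_j-c_j\prec1,\\
v(u-b)>\delta,\qquad vG(b)>\delta,\qquad v(L_{G_{+b}}-B)>\delta.
\end{gathered}\tag{5}$$

To see this, approximate the real elements $\dot u$ and $f$ by residues of elements $b,e\in H$. Likewise approximate each $\alpha$ and $\beta$ in Lemma 8, and form the $k_j$ from these elements of $H$ by the same formulas as the $g_j$. Identity (4) gives $B\in H[\partial]$. The other conditions hold once the approximations are close enough, because the derivation and the field operations of $M$ are continuous.

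**The choice of $t$.** Let
$$J=\{h\in H:\ |h|\le|\mathfrak m^\dagger|\text{ for some }\mathfrak m\in H^\times\text{ with }v\mathfrak m\in\Delta\}.$$
This is the convex hull of an additive subgroup, so it is a convex additive subgroup of $H$. It contains $\ell=t_0^\dagger$, and hence every $h\preceq1$. Condition (II) says that $\operatorname{Re}h_j\notin J$.

Choose $t\succeq t_0$ in $H$, with $vt\in\Delta$, so large that $vt\le-vf$, that $c_j\preceq t$ for all $j$, and that
$$|\operatorname{Re}c_j|\le t^\dagger\quad\text{whenever }\operatorname{Re}c_j\in J.$$
The last requirement can be met by (V4). Put $\mu=t^\dagger>0$. By (V4) and (V2), $\ell\preceq\mu\prec t$ and $\mu^\dagger\succeq\ell^\dagger=1$. This proves the first assertion of Theorem 2.

**The rescaling.** Given $N\ge1$, put $\mathfrak n=t^{-N-2}$ and apply (5) with $\delta=2v\mathfrak n$. Define
$$Q=(e\mathfrak n)^{-1}G_{+b,\times\mathfrak n},\qquad D=(e\mathfrak n)^{-1}B\mathfrak n,\qquad R=Q-D(Y).$$

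Then $D\in H[\partial]$ and $D=(\partial-h_1)\cdots(\partial-h_s)$, where
$$h_j=k_j+(N+2)\mu\preceq t.$$
If $\operatorname{Re}c_j\in J$, then $\operatorname{Re}k_j\ge-2\mu$, so (I) holds. Otherwise (II) holds, since $\operatorname{Re}h_j-\operatorname{Re}c_j\in J$.

Next put $W=G_{+b}-B(Y)$. By (5), $W_0,W_1\prec\mathfrak n^2$, and by (V1), $W_{>1}\preceq1$. So (V2) gives $vW_{\times\mathfrak n}\ge2v\mathfrak n+o(vt)$, and hence $W_{\times\mathfrak n}\prec t\mathfrak n^2$. As $e^{-1}\preceq t$,
$$R=(e\mathfrak n)^{-1}W_{\times\mathfrak n}\prec t^2\mathfrak n=t^{-N}.$$

Finally put $u_1=(u-b)/\mathfrak n$. Then $u_1\prec1$ and $v(u_1-H)=\Delta^\downarrow-v\mathfrak n=\Delta^\downarrow$. By the definition of $Z$, the map $P\mapsto P_{+b,\times\mathfrak n}$ is a bijection $Z(H,u)\to Z(H,u_1)$, and it preserves complexity. So by (3), $Q$ has minimal complexity in $Z(H,u_1)$, with order $s$ and degree $d$.

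By (T3), $Q$ has a zero $\hat b$ in an immediate asymptotic extension of $H$ with $v(\hat b-a)=v(u_1-a)$ for all $a\in H$. Then $Z(H,\hat b)=Z(H,u_1)$, and $(Q,1,\hat b)$ is the required hole. ∎

## 6. Proof of Theorem 1

Apply Theorem 2 with $N=s(sd+1)$, and continue to work in $H^\phi$. The weight $w$ of $Q$ satisfies $1\le w\le sd$, so
$$N\ge s(w+1)\ge s+1.$$
The three normality properties all come from the following estimate.

**Lemma 9.** *Let $z=\lambda+\mathfrak m^\dagger$, where $\lambda\in Hi$, $\mathfrak m\in H^\times$ and $0\le v\mathfrak m\in\Delta$. There is $p\in K^\times$ such that*
$$(D+X)_z\sim p\qquad\text{for every }X\in H[\partial]\text{ of order}\le s\text{ with }X\preceq t^{-s}.$$
*If $z\preceq t$, then $\mu\preceq p\preceq t^s$.*

*Proof.* We apply Lemma 3 to $D_z=(\partial+z-h_1)\cdots(\partial+z-h_s)$. For $j=s,\dots,1$, define
$$p_j=q_{j+1}\cdots q_s,\qquad q_j=z-h_j+p_j^\dagger,$$
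and put $p=q_1\cdots q_s$. The inductions below show that each $q_j\succ1$, so these are well defined.

*Case $z\succ t$.* By (V2) and downward induction, $q_j\sim z$ for all $j$. Lemma 3 gives $D_z\sim p\sim z^s$, and also $X_z\preceq z^sX\prec p$.

*Case $z\preceq t$.* We show by downward induction that $\mu\preceq q_j\preceq t$. The induction hypothesis gives $1\preceq p_j\preceq t^{s-1}$. So $p_j^\dagger\prec t$ by (V2), and $q_j\preceq t$.

For the lower bound, put $\mathfrak p=\mathfrak m|p_j|\in H^\times$, where $|p_j|=(p_j\bar p_j)^{1/2}\asymp p_j$. Since $\operatorname{Re}\lambda=0$ and $\operatorname{Re}(p_j^\dagger)=|p_j|^\dagger$,
$$\operatorname{Re}q_j=\mathfrak p^\dagger-\operatorname{Re}h_j .$$
We have $v\mathfrak p\in\Delta$ and $\mathfrak p\prec t^s$. Hence $\mathfrak p^\dagger\in J$, and $\mathfrak p^\dagger<s\mu$ by (V4).

Under (I), it follows that $\operatorname{Re}q_j<(s-N)\mu\le-\mu$. Under (II), $\operatorname{Re}q_j\notin J$, whereas $\mu\in J$. In both cases $q_j\succeq\mu$, which completes the induction.

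Lemma 3 now gives $D_z\sim p$ with $\mu\preceq p\preceq t^s$. Also $(\partial+z)^n\preceq t^n$ for all $n$: use Lemma 3 if $z\succ1$, and smallness of the derivation if $z\preceq1$. So $X_z\preceq t^sX\preceq1\prec p$. ∎

Take $z=0$ in Lemma 9. It shows that $p:=D(1)\in H$ satisfies $D\sim p$ and $\mu\preceq p\preceq t^s$. Since $D$ is monic and $R\prec1$ has order $\le s$, the operator $L_Q$ has order $s$, and

$$Q\sim pY,\qquad S_Q\sim1,\qquad\mathfrak v:=\mathfrak v(L_Q)\sim\mathfrak v(D)\sim p^{-1}.\tag{6}$$

By (V4),

$$1\preceq\mu^\dagger\preceq\mathfrak v^\dagger\asymp\mathfrak v(D)^\dagger\preceq\mu.\tag{7}$$

**The hole is deep.** It is steep by (6) and (7). For active $\theta\preceq1$, (V3) and (6) give $Q^\theta\sim pY$ and $S_{Q^\theta}=\theta^s(S_Q)^\theta\sim\theta^s$. So the dominant degrees are $1$ and $0$, as required.

**The hole is ultimate.** Let $a\prec1$ in $H$ and $L=L_{Q_{+a}}$. Then $L=D+X$, where $X=L_{R_{+a}}\preceq R\prec t^{-s}$ by (V1). In particular, $L$ has order $s$.

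Let $\lambda\in Hi$, and let $\mathfrak m\in H^\times$ with $0\le v\mathfrak m\in\Delta$. By Lemma 9, the operator $L_\lambda\mathfrak m=\mathfrak mL_{\lambda+\mathfrak m^\dagger}$ is $\sim c$ for some $c\in K^\times$. By (V3), $\operatorname{dwt}\big((L_\lambda\mathfrak m)^\theta\big)=0$ for all active $\theta\preceq1$. Thus $v\mathfrak m\notin\mathscr E^{\mathrm u}(L)$. Since $v(\hat b-H)=\Delta^\downarrow$, we obtain
$$\mathscr E^{\mathrm u}(L)\cap v(\hat b-H)<0<v(\hat b-a).$$

**The hole is strongly repulsive-normal.** Each of (I) and (II) gives $\operatorname{Re}h_j\succeq\mu$. So $\operatorname{Re}h_j\succeq\mathfrak v(D)^\dagger$ by (7). By (6),
$$R\prec t^{-s(w+1)}\preceq p^{-w-1}\asymp\mathfrak v^{w+2}Q_1 .$$
Hence the hole is strongly split-normal.

Under (I) we have $\operatorname{Re}h_j>0$. Under (II), let $\mathfrak m\in H^\times$ with $0<v\mathfrak m\in\Delta$. Applying (II) to the powers of $\mathfrak m$ gives $|\operatorname{Re}h_j|>n|\mathfrak m^\dagger|$ for all $n$. Since $C$ is archimedean, this means $\operatorname{Re}h_j\succ\mathfrak m^\dagger$. So every $h_j$ is repulsive.

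Finally, return to the original derivation, and write $Q=\tilde Q^{\phi}$ with $\tilde Q\in H\{Y\}$. Compositional conjugation preserves zeros, complexity and Newton degree. So $(\tilde Q,1,\hat b)$ is a $Z$-minimal special hole in $H$ of order $s\ge1$, and its conjugate by $\phi$ has the three properties just proved. This proves Theorem 1. ∎

**Remark.** The archimedean hypothesis was used only to deduce repulsion from (II). For arbitrary $C$, the proof gives a $Z$-minimal special hole whose conjugate by $\phi$ is deep, strongly split-normal and ultimate. We do not decide whether the hypothesis can be dropped from Theorem 1 itself.
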